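\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Weak Bernoulli partitions and zero Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a totally ergodic smooth measure of a $C^2$ diffeomorphism has no zero Lyapunov exponent if and only if every tempered finite partition is weak Bernoulli. When the splitting into stable, neutral and unstable directions is dominated, smooth partitions already detect a zero exponent. The proof uses entropy to compare the past and future of a partition with the unstable and stable manifolds.
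\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the question of which conservative diffeomorphisms have weak Bernoulli partitions of a geometric kind. A finite partition $P$ is \textit{weak Bernoulli} for $(f,\mu)$ if the total variation distance $\beta_P(n)$ from independence, between its whole past and its whole future after time $n$, tends to zero; see Definition \ref{def:WB}. In probability this property is called absolute regularity or $\beta$-mixing.

Friedman and Ornstein \cite{FO} introduced weak Bernoulli partitions and proved that they generate Bernoulli shifts. The property depends on the partition: Smorodinsky \cite{Smo} found a partition of a Bernoulli shift which does not have it. For a diffeomorphism one therefore asks about partitions with some regularity. Bowen \cite{Bow} proved that smooth partitions of volume preserving $C^2$ Anosov diffeomorphisms are weak Bernoulli. In the other direction, Lind \cite{Lind} proved that sufficiently fine smooth partitions of an ergodic non-hyperbolic toral automorphism never are, although these maps are Bernoulli \cite{Katz}.

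The Bernoulli property has since been established in much greater generality. Pesin \cite{Pes77} and Ledrappier \cite{Led84} proved it, up to a period, for smooth and SRB measures without zero Lyapunov exponents. Sarig \cite{Sar} treated equilibrium states on surfaces by way of weak Bernoulli partitions of a symbolic extension. In the presence of zero exponents, it is known for geodesic flows in negative curvature \cite{OW}, for partially hyperbolic homogeneous systems \cite{Kan}, and for all exponentially mixing volume preserving diffeomorphisms \cite{DKRH}. So the Bernoulli property does not see zero exponents. The theorems of Bowen and Lind raise the question of whether the weak Bernoulli property does, for general nonlinear maps. Our first result answers this question.

Throughout, $f$ is a $C^2$ diffeomorphism of a closed Riemannian manifold $M$, and $\mu$ is an invariant probability measure which is \textit{totally ergodic}, that is, ergodic for every power of $f$. We call $\mu$ \textit{smooth} if it has bounded density with respect to volume. A finite partition is \textit{tempered} if, along typical orbits, an exponentially small error in the position at time $n$ eventually stops affecting the atom; see Definition \ref{def:tempered}. For a smooth measure, every smooth partition is tempered.

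\begin{thmx}\label{thm:A}
Let $\mu$ be smooth.
\begin{enumerate}
\item If $\mu$ has no zero Lyapunov exponent, then every tempered partition is weak Bernoulli.
\item If $\mu$ has a zero Lyapunov exponent, then there is a tempered partition $P$ with $\beta_P(n)=1$ for all $n$.
\end{enumerate}
\end{thmx}

Thus nonuniform hyperbolicity is equivalent to a mixing property. Part (1) also holds for SRB measures, and it is close to what is contained in the proofs of Pesin and Ledrappier. The main new statement is the converse (2). It assumes nothing about the neutral direction, which may be discontinuous and non-integrable, and along which the derivative may be unbounded.

Let $E^s\oplus E^c\oplus E^u$ be the Oseledets splitting into directions with negative, zero and positive exponents. When this splitting is dominated (see Subsection \ref{sub:pesin}), the partition in (2) can be taken to be smooth.

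\begin{thmx}\label{thm:B}
Let $\mu$ be smooth, and suppose that $E^s\oplus E^c\oplus E^u$ is dominated. Then all smooth partitions are weak Bernoulli if and only if $E^c=0$. If $E^c\ne0$, then every sufficiently fine smooth partition can be cut by one further hypersurface so that the resulting partition $P$ has $\beta_P(n)=1$ for all $n$.
\end{thmx}

Examples include affine maps of compact homogeneous spaces and all partially hyperbolic maps whose center exponents vanish. When the center is one-dimensional no further cut is needed, and every map obeys either the conclusion of Bowen or that of Lind.

\begin{thmx}\label{thm:C}
Let $f$ be partially hyperbolic with one-dimensional center, and let $\mu$ be smooth. If the center exponent is not zero, then every smooth partition is weak Bernoulli. If it is zero, then every sufficiently fine smooth partition $P$ has $\beta_P(n)=1$ for all $n$.
\end{thmx}

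By \cite{BW}, Theorem \ref{thm:C} applies to every such $f$ which preserves volume and is accessible. We also obtain a limit on the quality of any Bernoulli or Markov model of a system with a neutral direction.

\begin{corx}\label{cor:D}
In the setting of Theorem \ref{thm:B}, suppose $E^c\neq0$. Let $\pi$ be a measurable factor map onto $(M,f,\mu)$ from a stationary absolutely regular process with law $\nu$, for instance an i.i.d.\ process. If $\pi_n$ is any $M$-valued function of the coordinates in $[-n,n]$, then
\[
\sum_{n\ge1}\int d(\pi,\pi_n)\,d\nu=\infty .
\]
\end{corx}

\begin{rem}
We do not know whether domination can be removed from Theorem \ref{thm:B}. The partition constructed for Theorem \ref{thm:A}(2) is finite and tempered, but in general it is not smooth.
\end{rem}

Our proofs compare $\mu$ with a product measure in the stable and unstable directions. Call and Park \cite{CP} showed that a one-sided comparison of this kind, together with the $K$-property, gives the Bernoulli property on Smale spaces; see Alansari \cite{Ala} for hyperbolic measures. We use the still weaker condition that the two measures are not mutually singular. For smooth measures it turns out to be equivalent to hyperbolicity. We pass from this condition to partitions by a coding argument in the spirit of \cite{Bow} and a zero-one law of Berbee \cite{Ber}.

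The converse has three steps. First, for suitable partitions the unstable manifold of a point carries no more information about the future than the past does. This rests on the entropy formula of Ledrappier and Young \cite{LY} and is a form of the invariance principle \cite{Led86,TY}. Second, we do not know that these partitions generate, and we get around this by cutting with a generic hypersurface. Third, we construct suitable partitions. Without domination we use a finite and tempered variant of a partition of Ma\~n\'e \cite{Mane}.

Background is collected in $\S$\ref{sec:prelim}. In $\S$\ref{sec:product} we study product structure and prove Theorem \ref{thm:A}(1). In $\S$\ref{sec:failure} we state an abstract criterion for the failure of the weak Bernoulli property, and deduce Theorems \ref{thm:A} and \ref{thm:B} and Corollary \ref{cor:D}. The criterion and Theorem \ref{thm:C} are proved in $\S$\ref{sec:proof}, and the partitions are constructed in $\S$\ref{sec:construction}.

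\section{Preliminaries}\label{sec:prelim}

\subsection{Partitions and the weak Bernoulli property}
We use the theory of measurable partitions as in \cite{Rok}. For a measurable partition $\xi$, we write $\xi(x)$ for the atom of $x$ and $\mu^\xi_x$ for the conditional measure on it. We regard $\xi$ as a random variable on $(M,\mu)$. We write $\xi\le\xi'$ if $\xi'$ refines $\xi$. Such a refinement is \textit{discrete} if $\mu^\xi_x(\xi'(x))>0$ almost everywhere, or equivalently if $\xi'$ is the join of $\xi$ with a countable partition.

For random variables $\xi$ and $\eta$, let $\beta(\xi,\eta)\in[0,1]$ be the total variation distance between their joint law and the product of their laws. The pair $(\xi,\eta)$ is \textit{singular} if $\beta(\xi,\eta)=1$. By disintegration, a pair of measurable partitions is singular exactly when, for almost every $x$, some $\mu$-null union of atoms of $\eta$ has full $\mu^\xi_x$-measure.

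\begin{lem}\label{lem:beta}
\begin{enumerate}
\item If $\xi\le\xi'$, then $\beta(\xi,\eta)\le\beta(\xi',\eta)$.
\item If $\xi'$ is a discrete refinement of $\xi$, then $(\xi',\eta)$ is singular if and only if $(\xi,\eta)$ is.
\item Changing each of two random variables on a set of measure at most $\ep$ changes $\beta$ by at most $4\ep$.
\end{enumerate}
\end{lem}

\begin{proof}
Total variation distance does not increase under a map, which gives (1). In (3), the joint law and the product law each move by at most $2\ep$. For (2), write $\xi'=\xi\vee\alpha$ with $\alpha$ countable, and suppose $(\xi',\eta)$ is singular. Take a set of triples of atoms of $\xi,\alpha,\eta$ which has full joint measure and zero product measure. Discard the triples in which the atom of $\alpha$ has zero conditional measure in the atom of $\xi$. Forgetting $\alpha$, we obtain a set of pairs with full joint measure and zero product measure. The other implication follows from (1).
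\end{proof}

For a finite partition $P$, the \textit{$P$-name} of $x$ is $(P(f^nx))_{n\in\Z}$. The past and the future of $P$ are
\[
P^-=\bigvee_{n\le0}f^{-n}P,\qquad P^+=\bigvee_{n\ge1}f^{-n}P .
\]

\begin{defn}\label{def:WB}
For $n\geq1$, set $\beta_P(n)=\beta\big(P^-,\bigvee_{k\ge n}f^{-k}P\big)$. The partition $P$ is \textit{weak Bernoulli} if $\beta_P(n)\to0$. The same condition defines \textit{absolute regularity} of a stationary process with any state space.
\end{defn}

By Lemma \ref{lem:beta}(2), if $(P^-,P^+)$ is singular, then $\beta_P(n)=1$ for all $n$.

\begin{prop}[Berbee {\cite[Chapter 4]{Ber}}; see {\cite[Section 4]{Bra}}]\label{prop:berbee}
For a totally ergodic measure, either $\beta_P(n)\to0$ or $\beta_P(n)=1$ for all $n$.
\end{prop}

Indeed, Berbee shows for every ergodic process that if $\lim\beta_P(n)<1$, then the limit is $1-1/p$ and the double tail field consists of $p$ cyclically permuted atoms. Total ergodicity forces $p=1$.

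\subsection{Invariant manifolds}\label{sub:pesin}
Let $D=\dim M$, and let $K\geq 2$ bound $\|Df\|$ and $\|Df^{-1}\|$. Let $\chi_1\ge\dots\ge\chi_D$ be the Lyapunov exponents of $\mu$. Put $u=\dim E^u$, $s=\dim E^s$, $E^{cs}=E^c\oplus E^s$ and $E^{cu}=E^c\oplus E^u$, and let $\chi=\chi_u$ be the smallest positive exponent. We call $\mu$ \textit{hyperbolic} if $E^c=0$. Each statement about unstable objects has a stable counterpart, obtained by replacing $f$ with $f^{-1}$.

Write $\mm(A)=\|A^{-1}\|^{-1}$. We say that $E^s\oplus E^c\oplus E^u$ is \textit{dominated} if it extends continuously to $\supp\mu$ and, for some $N\geq1$,
\begin{equation}\label{eq:dom}
\|Df^N|E^{cs}(x)\|\le\tfrac14\,\mm(Df^N|E^u(x))\quad\text{for all }x\in\supp\mu,
\end{equation}
together with the stable counterpart of \eqref{eq:dom}. Conditions on trivial bundles are void. The map $f$ is \textit{partially hyperbolic} if $TM$ has a continuous invariant dominated splitting into a uniformly contracted bundle, a center bundle and a uniformly expanded bundle.

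The unstable set of $x$ is
\[
W^u(x)=\Big\{z:\limsup_{n\to\infty}\tfrac1n\log d(f^{-n}x,f^{-n}z)<0\Big\}.
\]
Fix a sufficiently small $\ep_0>0$. The \textit{block} $\Gamma^u_C$ is the set of Oseledets regular points $x$ such that, for all $m\in\Z$ and $n\ge0$,
\begin{gather*}
\|Df^{-n}|E^u(f^mx)\|\le Ce^{-\chi n+\ep_0(n+|m|)},\qquad
\|Df^{n}|E^{cs}(f^mx)\|\le Ce^{\ep_0(n+|m|)},\\
\sin\angle\big(E^u(f^mx),E^{cs}(f^mx)\big)\ge C^{-1}e^{-\ep_0|m|}.
\end{gather*}
Almost every point lies in some block. We need the following facts from Pesin theory, all of which allow zero exponents; see \cite{Pes76,Rue,PS} and \cite[Chapters 7 and 8]{BP}.

\begin{prop}\label{prop:pesin}
There is $\theta>0$ such that the following hold after discarding an invariant null set of base points $x$.
\begin{enumerate}
\item $W^u(x)$ is an injectively immersed manifold tangent to $E^u(x)$, with H\"older tangent bundle. If $d^u$ is its intrinsic distance and $z\in W^u(x)$, then $d^u(f^{-n}x,f^{-n}z)\le e^{-\theta n}$ for all large $n$.
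\item For each $C$ there is $r>0$ such that the closed $d^u$-balls $W^u_r(x)$, $x\in\Gamma^u_C$, are embedded discs which vary continuously in the $C^1$ topology. For $z\in W^u_r(x)$ and $v=\exp_x^{-1}z$,
\[
d^u(x,z)\le2d(x,z),\qquad |v^{cs}|\le|v^u|,\qquad d^u(f^{-n}x,f^{-n}z)\le e^{-\theta n}\ \ (n\ge0).
\]
\item For every $b>0$ and every measurable function $\rho>0$, there is a measurable function $\rho'>0$ with this property: if $d(f^{-n}x,f^{-n}z)\le\rho'(x)e^{-bn}$ for all $n\ge0$, then $z\in W^u_{\rho(x)}(x)$.
\item The holonomy along the discs $W^s_r(x)$, $x\in\Gamma^s_C$, between two transversals of dimension $D-s$ with H\"older tangent bundles, sends sets of zero volume to sets of zero volume.
\end{enumerate}
\end{prop}

\begin{prop}[{\cite{LS}}, {\cite[Lemma 3.1.1, Corollaries 5.3 and 6.1.4]{LY}}]\label{prop:LY}
There is a measurable partition $\xi^u$, with conditional measures $\mu^u_x$, such that:
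\begin{enumerate}
\item $W^u_{\rho(x)}(x)\subset\xi^u(x)\subset W^u(x)$ almost everywhere, for a measurable function $\rho>0$;
\item $\xi^u\le f^{-1}\xi^u$, and $\bigvee_{n\ge0}f^{-n}\xi^u$ is the partition into points;
\item $H(f^{-1}\xi^u\mid\xi^u)=h_\mu(f)$;
\item if $\mu$ is SRB, then $\mu^u_x$ is equivalent to leaf volume on $\xi^u(x)$.
\end{enumerate}
\end{prop}

Here $\mu$ is \textit{SRB} if $u\ge1$ and its unstable conditional measures are absolutely continuous. Smooth measures with $u\geq1$ are SRB. We fix $\xi^u$ and its stable counterpart $\xi^s$ once and for all. If $u=0$, we set $W^u(x)=\{x\}$ and let $\xi^u$ be the partition into points.

\subsection{Tempered partitions}
A finite partition is \textit{smooth} if the boundaries of its atoms lie in finitely many compact $C^1$ hypersurfaces, possibly with boundary.

\begin{defn}\label{def:tempered}
A finite measurable partition $P$ is \textit{tempered} if for every $\ep>0$ there is a set $X$ of full measure such that, for all $x,y\in X$, the implication
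\[
d(f^nx,f^ny)\le e^{-\ep|n|}\ \Longrightarrow\ P(f^nx)=P(f^ny)
\]
holds for all but finitely many $n\in\Z$.
\end{defn}

Finite joins and iterates of tempered partitions are tempered. By the Borel--Cantelli lemma, $P$ is tempered whenever $\int|\log d(x,\partial P)|\,d\mu<\infty$. This holds when $P$ and $\mu$ are smooth.

\begin{lem}\label{lem:predict}
Let $P$ be tempered. There are maps $F_n\colon M\to P$, which are $\xi^s$-measurable for $n\ge1$ and $\xi^u$-measurable for $n\le0$, such that almost every $x$ satisfies $P(f^nx)=F_n(x)$ for all but finitely many $n$. In particular, $P^-\vee\xi^u$ is a discrete refinement of $\xi^u$.
\end{lem}

\begin{proof}
For $n\le0$, let $F_n(x)$ be the first atom $A$ of $P$ which maximizes $\mu^u_x(f^{-n}A)$. Apply Definition \ref{def:tempered} with $\ep=\theta$, together with Proposition \ref{prop:pesin}(1). For almost every $x$ and $\mu^u_x$-almost every $y$, we get $P(f^ny)=P(f^nx)$ for all sufficiently negative $n$. Hence $\mu^u_x\{y:P(f^ny)=P(f^nx)\}\to1$ as $n\to-\infty$, and eventually $F_n(x)=P(f^nx)$. Positive times are treated in the same way. The last assertion holds because only countably many sequences differ from a given one in finitely many places.
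\end{proof}

\section{Product structure}\label{sec:product}

We now decide when the pair $(\xi^u,\xi^s)$ is singular.

\begin{prop}\label{prop:product}
\begin{enumerate}
\item If $\mu$ is a hyperbolic SRB measure, then $(\xi^u,\xi^s)$ is not singular.
\item If $\mu$ is smooth and has a zero exponent, then $(\xi^u,\xi^s)$ is singular.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose $C$, a small $\rho_0>0$ and a set $G\subset\Gamma^u_C\cap\Gamma^s_C$ of positive measure such that every $z\in G$ satisfies $W^u_{\rho_0}(z)\subset\xi^u(z)$, $W^s_{\rho_0}(z)\subset\xi^s(z)$ and Proposition \ref{prop:LY}(4). Since $u+s=D$, we can shrink $G$ so that $W^s_{\rho_0}(z)$ meets $W^u_{\rho_0}(x')$ transversally for all $z,x'\in G$.

Let $E$ be any $\mu$-null union of atoms of $\xi^s$. There is $x'\in G$ with $\mu^u_{x'}(E)=0$, and then $E\cap W^u_{\rho_0}(x')$ has zero leaf volume. For every $x\in G$, stable holonomy carries $E\cap G\cap W^u_{\rho_0}(x)$ into this set. By Proposition \ref{prop:pesin}(4),
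\[
\mu^u_x\big(E\cap G\cap W^u_{\rho_0}(x)\big)=0 .
\]
But $\mu^u_x(G\cap W^u_{\rho_0}(x))>0$ for almost every $x\in G$. For these $x$, no choice of $E$ has full $\mu^u_x$-measure.

(2) If $s=0$, then $\xi^s$ is the partition into points, and the claim holds because $W^u(x)$ has zero volume. Suppose $s\ge1$. Let $R$ be an invariant set of full measure whose points $z$ satisfy Proposition \ref{prop:pesin} and $\mu^s_z(W^s(z))=1$, and return infinitely often to some stable block. For $x\in R$, we claim that
\[
N_x=\bigcup_{z\in R\cap W^u(x)}W^s(z)
\]
has zero volume.

By Proposition \ref{prop:pesin}(1), $N_x$ is covered by countably many preimages under iterates of $f$ of sets of the form
\[
Y=\bigcup_{w\in V\cap R\cap\Gamma^s_C}W^s_r(w),
\]
where $V$ is a small neighborhood, inside its unstable manifold, of a point $w_0\in R\cap\Gamma^s_C$. Thicken $V$ to a disc $T$ of dimension $D-s$ tangent to $E^{cu}(w_0)$. Since $u<D-s$, the set $V$ has zero volume in $T$. Foliate a neighborhood of $W^s_r(w_0)$ smoothly by transverse discs of dimension $D-s$. For $V$ small, Proposition \ref{prop:pesin}(2) and (4) show that $Y$ meets each of these discs in a null set. Fubini's theorem proves the claim.

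Let $N'\supset N_x$ be a Borel set with $\mu(N')=0$. Then $\{y:\mu^s_y(N')>0\}$ is a $\mu$-null union of atoms of $\xi^s$. It contains $R\cap W^u(x)$, which has full $\mu^u_x$-measure for almost every $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
A smooth hyperbolic measure is SRB, and we prove the statement for every hyperbolic SRB measure. By Proposition \ref{prop:product}(1), there is $\ep>0$ with $\beta(\xi^u,\xi^s)+4\ep<1$. By Lemma \ref{lem:predict}, there is $N$ such that $P(f^nx)=F_n(x)$ for all $|n|\ge N$, outside a set of measure $\ep$. Lemma \ref{lem:beta} gives
\[
\beta_P(2N)\le\beta(\xi^u,\xi^s)+4\ep<1 .
\]
So $P$ is weak Bernoulli by Proposition \ref{prop:berbee}.
\end{proof}

\section{Failure of the weak Bernoulli property}\label{sec:failure}

To reverse this argument, we need partitions whose past confines a point to a bounded part of its unstable manifold.

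\begin{defn}\label{def:adapted}
A finite partition $P$ is \textit{$u$-adapted} if there are $b>0$ and a set $X$ of full measure with the following property. For each $x\in X$ there is $C(x)<\infty$ such that
\[
d(f^{-n}x,f^{-n}z)\le C(x)e^{-bn}\quad\text{for all }n\ge0\text{ and all }z\in X\cap P^-(x)\cap W^u(x).
\]
We call $P$ \textit{adapted} if it is $u$-adapted for both $f$ and $f^{-1}$.
\end{defn}

What matters here is that $C(x)$ does not depend on $z$. Iterates and finite refinements of an adapted partition are adapted.

\begin{thm}\label{thm:abstract}
Let $\mu$ be smooth with a zero exponent, and let $Q$ be tempered and adapted. Then there is a Morse function $\psi$ on $M$ such that, for $\psi_*\mu$-almost every $t$, the partition
\[
P=Q\vee\big\{\{\psi<t\},\{\psi\ge t\}\big\}
\]
is tempered and has $\beta_P(n)=1$ for all $n$.
\end{thm}

Note that $\psi_*\mu$ is absolutely continuous, so almost every $t$ is a regular value. The next proposition supplies the partitions $Q$. Its proof is the subject of $\S$\ref{sec:construction}.

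\begin{prop}\label{prop:exist}
Let $\mu$ be smooth with a zero exponent.
\begin{enumerate}
\item If $E^s\oplus E^c\oplus E^u$ is dominated, then every finite partition of sufficiently small diameter is adapted.
\item In all cases, there is a tempered adapted partition.
\end{enumerate}
\end{prop}

Theorem \ref{thm:A}(2) follows from Theorem \ref{thm:abstract} and Proposition \ref{prop:exist}(2). Theorem \ref{thm:B} follows from Theorem \ref{thm:A}(1), Theorem \ref{thm:abstract} and Proposition \ref{prop:exist}(1).

\begin{proof}[Proof of Corollary \ref{cor:D}]
Suppose that the sum is finite. Call a finite partition $P$ \textit{good} if $\sum_n\nu(P\circ\pi\ne P\circ\pi_n)<\infty$. Finite joins of good partitions are good. For a smooth function $\psi$,
\[
\int_\R\sum_n\nu\big(\mathbf 1_{\psi\circ\pi<t}\ne\mathbf 1_{\psi\circ\pi_n<t}\big)\,dt=\sum_n\int|\psi\circ\pi-\psi\circ\pi_n|\,d\nu<\infty .
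\]
So the cut along $\{\psi=t\}$ is good for Lebesgue almost every $t$. Cutting along regular levels of the coordinates of a Euclidean embedding, we obtain a good smooth partition $Q$ which is fine enough to be adapted. Theorem \ref{thm:abstract} then gives a good partition $P$ with $\beta_P(n)=1$ for all $n$.

Let $\sigma$ be the shift. For $|k|\ge2N$, replace $P\circ\pi\circ\sigma^k$ by $P\circ\pi_{\lfloor|k|/2\rfloor}\circ\sigma^k$. The new variable depends only on coordinates $\ge N$ if $k>0$, and only on coordinates $\le-N$ if $k<0$. Since $P$ is good, the probability that any of these replacements changes a value tends to zero with $N$. Lemma \ref{lem:beta} and the absolute regularity of $\nu$ give $\beta_P(4N)\to0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:abstract}}\label{sec:proof}

From now on, $\mu$ is smooth and has a zero exponent.

\subsection{The past and the unstable manifold}
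For a finite partition $P$, define
\[
\eta^u_P=\bigwedge_{n\ge0}\big(P^-\vee f^n\xi^u\big),\qquad
\eta^s_P=\bigwedge_{n\ge0}\big(P^+\vee f^{-n}\xi^s\big),
\]
where $\bigwedge$ corresponds to the intersection of $\sigma$-algebras. Thus $P^-\le\eta^u_P$ and $P^+\le\eta^s_P$.

\begin{prop}\label{prop:invariance}
Let $P$ be tempered and adapted. Then:
\begin{enumerate}
\item $\eta^u_P\vee\xi^u$ is a discrete refinement of both $\eta^u_P$ and $\xi^u$;
\item $\eta^u_P$ and $P^+$ are conditionally independent given $P^-$;
\item $\eta^u_P\vee P^+$ is the partition into points.
\end{enumerate}
The same holds with $u$ replaced by $s$ and with $P^-$ and $P^+$ exchanged.
\end{prop}

\begin{proof}
The stable statements are the unstable ones for the map $f^{-1}$ and the partition $f^{-1}P$. Write $\eta=\eta^u_P$ and $\eta_n=P^-\vee f^n\xi^u$, so that $\eta\vee\xi^u=\eta_0$.

(1) Take $b$, $X$ and $C(x)$ from Definition \ref{def:adapted}. Apply Proposition \ref{prop:pesin}(3) to $b$ and the function $\rho$ of Proposition \ref{prop:LY}. By recurrence, for almost every $x$ there is $m\geq0$ with $C(x)e^{-bm}\le\rho'(f^{-m}x)$. Then
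\[
X\cap P^-(x)\cap W^u(x)\subset(f^m\xi^u)(x).
\]
For $n\ge m$, the measure $\mu^{\eta_n}_x$ is therefore carried by $\eta_m(x)$, and so it equals $\mu^{\eta_m}_x$. By the reverse martingale theorem,
\begin{equation}\label{eq:stabilize}
\mu^\eta_x=\mu^{\eta_m}_x\quad\text{for some }m=m(x).
\end{equation}
Since $H(\xi^u\mid f^m\xi^u)=mh_\mu(f)<\infty$, the partition $\eta_0$ is a discrete refinement of every $\eta_m$. By \eqref{eq:stabilize}, it is a discrete refinement of $\eta$. It is a discrete refinement of $\xi^u$ by Lemma \ref{lem:predict}.

(2) We have $f^{-1}\eta_n=f^{-1}P\vee\eta_{n-1}$. Joining with a finite partition commutes with decreasing intersections, so
\begin{equation}\label{eq:onestep}
f^{-1}\eta=\eta\vee f^{-1}P .
\end{equation}
For a measurable partition $\zeta\le f^{-1}\zeta$, put $I_\zeta(x)=-\log\mu^\zeta_x((f^{-1}\zeta)(x))$. Suppose that $\zeta'\le f^{-1}\zeta'$ is a discrete refinement of $\zeta$, and put $g(x)=-\log\mu^\zeta_x(\zeta'(x))$. Computing $\mu^\zeta_x((f^{-1}\zeta')(x))$ by conditioning first on $f^{-1}\zeta$, and then instead on $\zeta'$, gives
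\[
I_\zeta+g\circ f=g+I_{\zeta'} .
\]
Apply this to the pairs $(\xi^u,\eta_0)$ and $(\eta,\eta_0)$. It follows that $I_\eta-I_{\xi^u}=G\circ f-G$ for a finite measurable function $G$. The left side is integrable by \eqref{eq:onestep} and Proposition \ref{prop:LY}(3). Its integral is then zero, by the ergodic theorem and recurrence. Hence
\[
h_\mu(f)=H(f^{-1}P\mid\eta)\le H(f^{-1}P\mid P^-)=h_\mu(f,P)\le h_\mu(f),
\]
and equality holds throughout. By \eqref{eq:onestep} and the chain rule, for every $n$,
\[
H\Big(\bigvee_{k=1}^nf^{-k}P\Bigm|\eta\Big)=nh_\mu(f)=H\Big(\bigvee_{k=1}^nf^{-k}P\Bigm|P^-\Big).
\]
As $P^-\le\eta$, this is the required conditional independence.

(3) By \eqref{eq:onestep}, the partition $\zeta=\eta\vee P^+=\bigvee_{n\ge0}f^{-n}\eta$ is invariant. Let $k(x)$ be the infimum of the integers $k$ with $\mu^\zeta_x((f^k\xi^u)(x))=1$. Since $\zeta\ge\eta$, equation \eqref{eq:stabilize} shows that $k(x)<+\infty$ almost everywhere. Invariance of $\zeta$ gives $k(fx)=k(x)+1$, so $k=-\infty$ almost everywhere by recurrence. By Proposition \ref{prop:LY}(2), $\mu^\zeta_x$ is the point mass at $x$.
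\end{proof}

Combining part (1) with Lemma \ref{lem:beta}(2) and Proposition \ref{prop:product}(2), we obtain
\begin{equation}\label{eq:singular}
(\eta^u_P,\eta^s_P)\text{ is singular for every tempered adapted }P .
\end{equation}
If $P$ were a generator, part (2) would give $\eta^u_P=P^-$ and $\eta^s_P=P^+$, and we would be done. The next lemma is our substitute for a generator.

\subsection{A generic cut}

\begin{lem}\label{lem:cut}
Let $\lambda$ be an $(f\times f)$-invariant probability measure with both marginals equal to $\mu$. There is a Morse function $\psi$ such that the following holds for $\psi_*\mu$-almost every $t$. For $\lambda$-almost every $(z,z')$ with $z\ne z'$, there is $n$ such that $t$ lies strictly between $\psi(f^nz)$ and $\psi(f^nz')$.
\end{lem}

\begin{proof}
Embed $M$ in a Euclidean space. Almost every linear functional restricts to a Morse function on $M$. By Fubini's theorem, almost every linear functional also takes different values on $\lambda$-almost every pair of distinct points. Let $\psi$ have both properties.

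Almost every ergodic component $\lambda_\omega$ of $\lambda$ has marginals $\mu$. It is either carried by the diagonal, or it satisfies $\psi(z)\ne\psi(z')$ almost everywhere. In the second case, let $U_\omega$ be the set of $t$ which lie strictly between $\psi(z)$ and $\psi(z')$ with positive $\lambda_\omega$-probability. For every $(z,z')\in\supp\lambda_\omega$, the set $U_\omega$ contains the open interval between $\psi(z)$ and $\psi(z')$. So for $\mu$-almost every $z$, the number $\psi(z)$ is an endpoint of a nonempty open interval contained in $U_\omega$. Only countably many such endpoints lie outside $U_\omega$, and $\psi_*\mu$ has no atoms. Therefore $\psi_*\mu(U_\omega)=1$.

By Fubini's theorem, $\psi_*\mu$-almost every $t$ belongs to $U_\omega$ for almost every component of the second kind. The ergodicity of $\lambda_\omega$ finishes the proof.
\end{proof}

\subsection{Comparing two relative products}
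For a finite partition $R$, let
\[
\lambda_R=\int\mu^{R^-\vee R^+}_x\times\mu^{R^-\vee R^+}_x\,d\mu(x).
\]
This is the law of two points chosen independently given their common $R$-name. It is $(f\times f)$-invariant.

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
Apply Lemma \ref{lem:cut} to $\lambda_Q$, and let $t$ be a regular value for which its conclusion holds. Then $P$ is tempered and adapted, and
\begin{equation}\label{eq:separate}
\lambda_Q\{(z,z'):z\ne z',\ z\text{ and }z'\text{ have the same $P$-name}\}=0 .
\end{equation}

Let $R$ be either $P$ or $Q$. Let $J_R$ be the joint law of $(R^-,R^+)$, and let $\widehat J_R$ be the product of its marginals. By the Lebesgue decomposition, there is a set $A_R$ of names such that
\[
J_R|_{A_R}=\varphi_R\,\widehat J_R,\qquad\varphi_R>0\text{ on }A_R,\qquad\varphi_R=0\text{ off }A_R,
\]
while $J_R$ and $\widehat J_R$ are mutually singular on the complement of $A_R$. Let $\lambda_R^{ac}$ be the restriction of $\lambda_R$ to the pairs whose common name lies in $A_R$. We must show that $\lambda^{ac}_P=0$, for then $(P^-,P^+)$ is singular.

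Define $\Phi_R(z,z')=(\eta^u_R(z),\eta^s_R(z'))$, and let $m_R$ be the product of the laws of $\eta^u_R$ and $\eta^s_R$. A pair of atoms of these partitions determines a name: we read the past from the first atom and the future from the second. In this way $\varphi_R$ becomes a function of the pair of atoms.

Under $\lambda_R$, given the name, the two coordinates of $\Phi_R$ are independent. By Proposition \ref{prop:invariance}(2), the first has the law of $\eta^u_R$ given the past, and the second has the law of $\eta^s_R$ given the future. The measure $m_R$ has exactly the same conditional laws, but its name is distributed according to $\widehat J_R$. Therefore
\begin{equation}\label{eq:push}
(\Phi_R)_*\lambda^{ac}_R=\varphi_R\,m_R .
\end{equation}

We claim that $\lambda^{ac}_P\ll\lambda_Q$. Since $\eta^u_Q\le\eta^u_P$ and $\eta^s_Q\le\eta^s_P$, equation \eqref{eq:push} for $P$ gives $(\Phi_Q)_*\lambda^{ac}_P\ll m_Q$. In particular, the law of the common $Q$-name under $\lambda^{ac}_P$ is absolutely continuous with respect to $\widehat J_Q$. This law is also at most $J_Q$, because the marginals of $\lambda^{ac}_P$ are at most $\mu$. Hence it is carried by $A_Q$, where $\varphi_Q>0$. Using \eqref{eq:push} for $Q$, we get
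\begin{equation}\label{eq:ac}
(\Phi_Q)_*\lambda^{ac}_P\ll\varphi_Q\,m_Q\le(\Phi_Q)_*\lambda_Q .
\end{equation}
By Proposition \ref{prop:invariance}(3), on a set of full $\mu$-measure, $z$ is a measurable function of $(\eta^u_Q(z),Q^+(z))$, and $z'$ is a measurable function of $(\eta^s_Q(z'),Q^-(z'))$. So there is a measurable map $\Psi$ with $\Psi(\Phi_Q(z,z'))=(z,z')$ whenever $z$ and $z'$ lie in this set and have the same $Q$-name. Both $\lambda^{ac}_P$ and $\lambda_Q$ are carried by such pairs. Applying $\Psi_*$ to \eqref{eq:ac} proves the claim.

Almost every pair for $\lambda^{ac}_P$ has a common $P$-name. By the claim and \eqref{eq:separate}, $\lambda^{ac}_P$ is carried by the diagonal. Its marginals are at most $\mu$, so \eqref{eq:push} shows that $\varphi_Pm_P$ is at most the joint law of $(\eta^u_P,\eta^s_P)$ under $\mu$. By \eqref{eq:singular}, that law is singular with respect to $m_P$. Hence $\varphi_Pm_P=0$, and $\lambda^{ac}_P=0$.
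\end{proof}

\subsection{One-dimensional center}

\begin{proof}[Proof of Theorem \ref{thm:C}]
If the center exponent is not zero, Theorem \ref{thm:A}(1) applies. Suppose that it is zero, so that the partially hyperbolic splitting is $E^s\oplus E^c\oplus E^u$. Let $P$ be a smooth partition of diameter less than $\delta$. For $\delta$ small, $P$ is adapted by Proposition \ref{prop:exist}(1). Write $\mu_x=\mu^{P^-\vee P^+}_x$. We first show that these measures are purely atomic. The function $\mu_x(\{x\})$ is invariant, so the only alternative is that almost every $\mu_x$ has no atoms.

Let $g$ be an iterate of $f$ for which contraction, expansion and domination hold in one step. Fix a small $\kappa>0$, and read $g$ in exponential charts on balls of radius $\delta$. For $\delta$ small, $g$ preserves the cones $\{|v^u|\ge\kappa|v^{cs}|\}$ and uniformly expands $|v^u|$ in them. The same holds for $g^{-1}$ and the stable cones. If $y\ne x$ has the same name as $x$, then the two orbits stay $\delta$-close, so $v=\exp_x^{-1}y$ belongs to neither cone. Thus $v$ is nearly parallel to the line $E^c(x)$.

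The sign of $v^c$ divides the points $y\neq x$ with the same name as $x$ into two sides. For $\delta$ small, $g$ maps the two sides of $x$ to the two sides of $gx$. Let $q(x)$ be the smaller of their $\mu_x$-measures. Then $q$ is $g$-invariant, and so it is constant almost everywhere. On the other hand, take a local coordinate whose level sets are uniformly transverse to $E^c$. It is injective on the set of points with a given name, and the two sides of $x$ are the sets where it is larger or smaller than at $x$. If $\mu_x$ had no atoms, $q$ would be uniformly distributed on $[0,\frac12]$ under $\mu_x$. This contradiction shows that $\mu_x$ is purely atomic.

By Proposition \ref{prop:invariance}(2), the law of $\eta^u_P$ given $P^-$ equals its law given $P^-\vee P^+$, which is purely atomic. So $\eta^u_P$ is a discrete refinement of $P^-$. Likewise $\eta^s_P$ is a discrete refinement of $P^+$. By \eqref{eq:singular} and Lemma \ref{lem:beta}(2), the pair $(P^-,P^+)$ is singular.
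\end{proof}

\section{Proof of Proposition \ref{prop:exist}}\label{sec:construction}

It is enough to obtain $u$-adapted partitions, since we can repeat the argument for $f^{-1}$ and take joins. If $u=0$, every partition is $u$-adapted. So we assume $u\ge1$. Recall that $\chi_u=\chi>0$ and $\chi_{u+1}=0$.

\subsection{The dominated case}
Replace $N$ in \eqref{eq:dom} by a large multiple, and put $g=f^N$ and $a(x)=\mm(Dg|E^u(x))$. Since $\chi>0$, we may assume that $\int\log(a/2)\,d\mu>0$.

For $x\in\supp\mu$ and $|v|<\delta$, let $v'=\exp_{gx}^{-1}(g(\exp_xv))=Dg\,v+O(|v|^2)$. If $\delta$ is small, then \eqref{eq:dom} gives
\begin{equation}\label{eq:cone}
|v^{cs}|\le|v^u|\ \Longrightarrow\ |(v')^{cs}|\le\tfrac12a(x)|v^u|\le|(v')^u| .
\end{equation}
Let $P$ have diameter less than $\delta$. Take a typical $x$ and any $z\in P^-(x)\cap W^u(x)$, and put $v_k=\exp^{-1}_{g^{-k}x}(g^{-k}z)$. Then $|v_k|<\delta$ for all $k\ge0$. The backward $g$-orbit of $x$ returns infinitely often to one block. So Proposition \ref{prop:pesin}(1) and (2) give $|v_k^{cs}|\le|v_k^u|$ for arbitrarily large $k$. By \eqref{eq:cone}, this inequality holds for all $k\ge0$, and
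\[
|v_k|\le2|v^u_k|\le2|v_0^u|\prod_{j=1}^k\frac{2}{a(g^{-j}x)} .
\]
Here $|v_0^u|$ is bounded. The product does not depend on $z$, and by the ergodic theorem it decays at a fixed exponential rate. Since $f$ is Lipschitz, the intermediate times obey a similar bound. Hence $P$ is $u$-adapted, which proves part (1).

\subsection{A tempered subset of a block}
Without domination, we will record the position of the orbit with high precision at its visits to a block. For the resulting partition to be tempered, the visiting times must be stable under exponentially small errors.

\begin{lem}\label{lem:block}
There is a set $\Lambda$ of positive measure, contained in some block $\Gamma^u_C$, such that $\{\Lambda,M\setminus\Lambda\}$ is tempered.
\end{lem}

\begin{proof}
For integers $i\le j$ and $0\le k\le D$, put $A_{i,j}(x)=D_{f^ix}f^{j-i}$ and
\[
\Delta^k_{i,j}(x)=\log\|{\wedge^k}A_{i,j}(x)\|-(j-i)(\chi_1+\dots+\chi_k).
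\]
At an Oseledets regular point we have $D_xf^n=U_nT^n$, where $T$ acts on each Oseledets space as the exponential of its exponent, and $\log\|U_n^{\pm1}\|=o(|n|)$. Then $A_{i,j}=U_jT^{j-i}U_i^{-1}$, so
\begin{equation}\label{eq:regular}
\Delta^k_{i,j}(x)=o(|i|+|j|)\quad\text{as }|i|+|j|\to\infty .
\end{equation}
For a number $0<\gamma\le\chi/16$ to be chosen below, define
\[
L(x)=\sup_{k,\,i\le j}\Big(|\Delta^k_{i,j}(x)|-\gamma(|i|+|j|)\Big).
\]
The term $i=j=0$ shows that $L\geq0$. By \eqref{eq:regular}, $L$ is finite at regular points. Since $\Delta^k_{i,j}(f^mx)=\Delta^k_{i+m,j+m}(x)$, we have
\begin{equation}\label{eq:slow}
L(f^mx)\le L(x)+2\gamma|m| .
\end{equation}
The set $\Lambda$ will consist of the regular points with $L\le\ell$, for a suitable $\ell$.

\medskip\noindent\textit{Step 1: $\Lambda$ is tempered for almost every $\ell$.}
Since $f$ is $C^2$, there is $K_1$ such that $\Delta^k_{i,j}$ is Lipschitz with constant $K_1^{|i|+|j|+1}$. Given $\ep>0$, choose $\kappa>0$ with $K_1^\kappa\le e^{\ep/2}$. Let $x$ be regular. By \eqref{eq:regular}, for $|n|$ large, every term of $L(f^nx)$ with $|i|+|j|>\kappa|n|$ is negative and can be ignored. Hence, for regular $x,y$ and $|n|$ large,
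\[
d(f^nx,f^ny)\le e^{-\ep|n|}\ \Longrightarrow\ |L(f^nx)-L(f^ny)|\le K_1e^{-\ep|n|/2}\le n^{-2}.
\]
The sum $\sum_{n\ne0}\mu(|L-\ell|\le n^{-2})$ has finite integral in $\ell$, so it is finite for almost every $\ell$. Fix such an $\ell$, large enough that $\mu(\Lambda)>0$. By the Borel--Cantelli lemma, almost every $x$ has $|L(f^nx)-\ell|>n^{-2}$ for $|n|$ large. So $\{\Lambda,M\setminus\Lambda\}$ is tempered.

\medskip\noindent\textit{Step 2: $L$ controls the angle and the unstable Jacobian.}
We follow the method of Raghunathan \cite{Rag}, keeping track of constants. Below, $c$ denotes positive constants which depend only on $f$ and $\mu$, and not on $\gamma$. Fix a regular $x$, and write $L=L(x)$ and $B_{i,j}=\wedge^uA_{i,j}(x)$. The ratio of the second singular value of $B_{i,j}$ to the first is
\[
\|{\wedge^{u+1}}A_{i,j}\|\,\|{\wedge^{u-1}}A_{i,j}\|\big/\|{\wedge^u}A_{i,j}\|^2 .
\]
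For $B_{0,n}$ and $B_{-n,0}$, this ratio is at most $g_n:=e^{4L-3\chi n/4}$.

Let $w_n$ be a unit vector most expanded by $B_{0,n}$, and let $e_n$ be a unit vector most expanded by the adjoint of $B_{-n,0}$. For a unit vector $v\perp w_n$,
\[
|\langle v,w_{n+1}\rangle|\,\|B_{0,n+1}\|\le\|B_{0,n+1}v\|\le K^ug_n\|B_{0,n}\|\le K^{2u}g_n\|B_{0,n+1}\| .
\]
The same estimate holds for the $e_n$. So, with suitable signs, $w_n\to w$ and $e_n\to e$, with $|w_n-w|+|e_n-e|\le cg_n$. By the Oseledets theorem, $e$ is a unit $u$-vector spanning $E^u(x)$, and $w$ is a unit $u$-vector spanning $E^{cs}(x)^\perp$. In particular, $|\langle w,e\rangle|\le\sin\angle(E^u(x),E^{cs}(x))$.

Approximating both factors of $B_{-n,n}=B_{0,n}B_{-n,0}$ by operators of rank one gives
\[
|\langle w_n,e_n\rangle|+2g_n\ge\frac{\|B_{-n,n}\|}{\|B_{0,n}\|\,\|B_{-n,0}\|}\ge e^{-3L-\chi n/4}.
\]
Hence $|\langle w,e\rangle|\ge e^{-3L-\chi n/4}-cg_n$ for all $n$. For some $n\le c(L+1)$ the second term is at most half of the first, and so $|\langle w,e\rangle|\ge e^{-c(L+1)}$.

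It follows that $|\langle w_n,e\rangle|\ge\frac12|\langle w,e\rangle|$ once $n\ge c(L+1)$. For these $n$ we use the bound $\|B_{0,n}e\|\ge|\langle w_n,e\rangle|\,\|B_{0,n}\|$. For smaller $n$ we use $\|B_{0,n}e\|\ge K^{-2un}\|B_{0,n}\|$. Altogether, for all $n\ge0$,
\begin{equation}\label{eq:angle}
\sin\angle(E^u(x),E^{cs}(x))\ge e^{-c(L+1)},\qquad\|B_{0,n}e\|\ge e^{-c(L+1)}\|B_{0,n}\| .
\end{equation}

\medskip\noindent\textit{Step 3: $\Lambda$ lies in a block.}
By \eqref{eq:angle} and the definition of $L$,
\[
\mm(A_{0,n}|E^u(x))\ge\frac{\|B_{0,n}e\|}{\|{\wedge^{u-1}}A_{0,n}\|}\ge e^{\chi n-c(L+1+\gamma n)} .
\]
For a unit vector $v\in E^{cs}(x)$, applying $\wedge^{u+1}A_{0,n}$ to $v\wedge e$ gives
\[
|A_{0,n}v|\,\|B_{0,n}e\|\,\sin\angle\big(E^u(f^nx),E^{cs}(f^nx)\big)\le\|{\wedge^{u+1}}A_{0,n}\| .
\]
Using \eqref{eq:angle} at $x$ and at $f^nx$, together with \eqref{eq:slow} and $\chi_{u+1}=0$, we get
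\[
\|A_{0,n}|E^{cs}(x)\|\le e^{c(L+1+\gamma n)} .
\]
Now let $x\in\Lambda$. Apply the bound on $E^u$ at $f^{m-n}x$, and the bounds on $E^{cs}$ and on the angle at $f^mx$. By \eqref{eq:slow}, the three inequalities defining a block hold with $C=e^{c(\ell+1)}$ and with $c\gamma$ in place of $\ep_0$. It remains to choose $\gamma\le\ep_0/c$.
\end{proof}

\subsection{Constructing the partition}
Let $\Lambda\subset\Gamma^u_C$ be as in Lemma \ref{lem:block}, and let $r$ be given by Proposition \ref{prop:pesin}(2). Fix a smooth partition of $M$ such that the closure of each atom lies in a chart with coordinates in $[0,1)^D$. For a large integer $q$ and $j\ge0$, let $c_j(x)$ consist of the atom of $x$ and the $(j+1)$-st digits, in base $q$, of the coordinates of $x$. All the $c_j$ take values in one finite set. We choose $q$ so large that
\begin{equation}\label{eq:digits}
c_i(x)=c_i(z)\text{ for }0\le i<j\ \Longrightarrow\ d(x,z)\le\tfrac r2K^{-j}\qquad(j\ge1).
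\end{equation}
Let $\tau(x)=\min\{j\ge0:f^{-j}x\in\Lambda\}$, which is finite almost everywhere. Let $Q$ be the finite partition into level sets of
\[
x\longmapsto\Big(\mathbf 1_\Lambda(x),\ c_{\tau(x)}\big(f^{-\tau(x)}x\big)\Big).
\]
Thus, between two visits to $\Lambda$, the $Q$-name spells out the position at the earlier visit, one digit at a time. The next two lemmas prove Proposition \ref{prop:exist}(2).

\begin{lem}
The partition $Q$ is $u$-adapted.
\end{lem}

\begin{proof}
Let $x$ and $z$ be typical points with $z\in Q^-(x)\cap W^u(x)$. Their orbits visit $\Lambda$ at the same times $t\le0$. We claim that $d^u(f^tx,f^tz)\le r$ at each of these times. This holds for all sufficiently negative $t$, by Proposition \ref{prop:pesin}(1).

Suppose that it holds at a visit $t$, and let $t'\le0$ be the next visit. The names agree on $[t,t')$, so \eqref{eq:digits} gives $d(f^tx,f^tz)\le\frac r2K^{-(t'-t)}$. By Proposition \ref{prop:pesin}(2), we have $d^u(f^tx,f^tz)\le rK^{-(t'-t)}$. Hence $d^u(f^{t'}x,f^{t'}z)\le r$, and the claim follows by induction.

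At the last visit, $t=-\tau(x)$, the claim and Proposition \ref{prop:pesin}(2) give $d(f^{-n}x,f^{-n}z)\le e^{-\theta(n-\tau(x))}$ for all $n\ge\tau(x)$. This bound does not depend on $z$, and for $n<\tau(x)$ the distance is at most the diameter of $M$.
\end{proof}

\begin{lem}
The partition $Q$ is tempered.
\end{lem}

\begin{proof}
Given $\ep>0$, choose $0<\kappa\le\frac12$ with $K^\kappa\le e^{\ep/4}$ and $q^{2\kappa}\le e^{\ep/4}$. For $m\in\Z$, let $Z_m$ be the set of points $w$ such that some $c_j$ with $j\le2\kappa|m|$ is not constant on the closed ball of radius $e^{-\ep|m|/2}$ about $w$. Since $\mu$ is smooth,
\[
\mu(Z_m)=O\big(q^{2\kappa|m|}e^{-\ep|m|/2}\big)=O\big(e^{-\ep|m|/4}\big).
\]
So almost every $x$ satisfies $f^mx\notin Z_m$ for $|m|$ large. By the ergodic theorem, almost every $x$ also satisfies $\tau(f^nx)\le\kappa|n|$ for $|n|$ large.

Let $x$ and $y$ be typical, let $|n|$ be large, and suppose that $d(f^nx,f^ny)\le e^{-\ep|n|}$. For $0\le j\le\kappa|n|$,
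\begin{equation}\label{eq:window}
d(f^{n-j}x,f^{n-j}y)\le e^{-3\ep|n|/4}\le e^{-\ep|n-j|/2}.
\end{equation}
Since $\{\Lambda,M\setminus\Lambda\}$ is tempered, the two orbits visit $\Lambda$ at the same times in this window. Hence $\tau(f^nx)$ and $\tau(f^ny)$ have a common value $j\le\kappa|n|$. Put $m=n-j$. Then $j\le2\kappa|m|$ and $f^mx\notin Z_m$, so \eqref{eq:window} gives $c_j(f^mx)=c_j(f^my)$. Therefore $Q(f^nx)=Q(f^ny)$.
\end{proof}

\end{document}
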